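\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\QQ{\mathbb Q}
\def\AA{\mathbb A}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\GL{\mathrm{GL}}
\def\SO{\mathrm{SO}}
\def\cO{\mathcal O}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\ft{\mathfrak t}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\so{\mathfrak{so}}
\def\Fr{\mathrm{Fr}}
\def\tr{\operatorname{tr}}
\def\Hom{\operatorname{Hom}}
\def\Gal{\operatorname{Gal}}
\def\rbar{\overline r}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title[Exceptional Primes and Congruences]{Exceptional Primes and Congruences for Self-dual Automorphic Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

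\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a self-dual regular algebraic cuspidal representation of $\GL(n)$ over a totally real field, with $n$ odd. Assume that $\pi$ is potentially unramified and that its monodromy group is connected and semisimple of rank $(n-1)/2$. We prove that, outside an explicit finite set of primes, the mod $p$ Galois representation of $\pi$ has big image unless a fixed base change of $\pi$ is congruent to another automorphic representation of the same weight and level. This gives an effective irreducibility and big image theorem in every odd rank.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $K$ be a totally real field and $\pi$ a regular algebraic cuspidal automorphic representation of $\GL_n(\AA_K)$. Its Galois representations $r_{\pi,\lambda}$ should be irreducible, and their images should be as large as the symmetries of $\pi$ allow. The same should hold modulo $\lambda$, apart from finitely many \emph{exceptional} primes. One would like to know these primes and to know why they occur. For modular forms of level one, Serre and Swinnerton-Dyer \cite{SD} showed how to list them, and explained them by congruences.

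In higher rank there are two kinds of exceptional primes. Suppose, for example, that the residual representation of a self-dual $\pi$ has a constituent which is induced or is not self-dual. Then the Satake parameters satisfy an unexpected multiplicative relation modulo $\lambda$, and a few Hecke polynomials suffice to bound $\lambda$. The second kind occurs when the residual image falls from $\SO_n$ into a semisimple subgroup of the same rank, such as $\SO_a\times\SO_{n-a}$. This imposes no such relation. It is also the case in which potential automorphy is hardest to exploit, because the constituents become automorphic over a field that depends on $\lambda$. In this paper we show that primes of the second kind force congruences between automorphic forms.
\smallskip\\
\noindent\textbf{Main results.}
Our starting point is the work of Shavali \cite{Sha} on $\GL_4$. He proves irreducibility for non-self-dual $\pi$, studies the monodromy groups, and obtains big residual images at a density one set of primes. In the symplectic case, whose adjoint group is $\SO_5$, he assumes $K=\QQ$. There, as in \cite{Wei}, one can use modularity theorems for two-dimensional representations over $\QQ$.

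For polarized $\pi$, irreducibility is known at a positive density of primes \cite{PT}, and at a density one set if $n$ is divisible by neither $4$ nor $7$ \cite{FW}. Results at all but finitely many primes are available for $n\leq6$ \cite{Hui}; see also \cite{Dai} for type $G_2$. In large rank, residual images are controlled through Larsen's theorem \cite{Lar}, as in \cite{BLGGT} and \cite{BH}. This leaves out an unspecified set of primes of density zero.

Let $n=2m+1\geq3$, and suppose that $\pi\simeq\pi^\vee$ has trivial central character. After a Tate twist, $r_{\pi,\lambda}$ takes values in $\SO_n$. We make two assumptions throughout.
\begin{itemize}
\item[--] $\pi$ is \emph{potentially unramified}: its Weil--Deligne parameters at the finite places have zero monodromy operator.
\item[--] $\pi$ is \emph{primitive}: for some $\lambda$, the Zariski closure of the image of $r_{\pi,\lambda}$ is connected and semisimple of rank $m$.
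\end{itemize}
The second assumption holds if one $r_{\pi,\lambda}$ has Zariski dense image in $\SO_n$, but it does not presuppose irreducibility. The main examples are the standard transfers of Siegel and Hilbert--Siegel eigenforms of level one and genus $m$ with generic Satake parameters.

In Section \ref{sec:prelim} we fix a CM field $F$, independent of $\lambda$, over which the base change $\Pi$ of $\pi$ is unramified. We call $\lambda$ a \emph{congruence prime} if $\Pi$ is congruent modulo $\lambda$ to a different conjugate self-dual automorphic representation of level one and the same weight. We also define a non-zero integer $D(\pi)$, using finitely many Satake parameters of $\pi$ and finitely many units. Let the Hodge--Tate weights of $r_{\pi,\lambda}$ lie in $[-w,w]$, and let $\Omega_n(\FF_p)$ be the commutator subgroup of $\SO_n(\FF_p)$. Our main theorem is the following (Theorem \ref{thm:main}).
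\medskip\\
\textbf{Theorem A.} There is a constant $c(n)$, depending only on $n$, with the following property. Let $\lambda$ lie above a prime $p>\max(c(n),2nw+2)$ not dividing $D(\pi)$. If the image of $\rbar_{\pi,\lambda}$ does not contain a conjugate of $\Omega_n(\FF_p)$, then $\lambda$ is a congruence prime.
\medskip\\
The congruence primes divide a non-zero integer $C(\pi)$, which is again computed from finitely many Hecke eigenvalues. We deduce (Corollary \ref{cor:main}):
\medskip\\
\textbf{Theorem B.} Let $\lambda$ lie above a prime $p>\max(c(n),2nw+2)$ not dividing $C(\pi)D(\pi)$. Then $r_{\pi,\lambda}$ is irreducible, its image is Zariski dense in $\SO_n$, and its residual image contains a conjugate of $\Omega_n(\FF_p)$.
\medskip\\
These results fall short of the full irreducibility conjecture. They say nothing at the finitely many excluded primes. We use that $n$ is odd to find $r_{\pi,\lambda}$ itself in the cohomology of a Shimura variety, and that $\pi$ is potentially unramified to avoid singular local deformation rings.
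\medskip\\
\noindent\textbf{Methods.}
We first dispose of the primes of the first kind, by arguments going back to Serre \cite{Ser} and Nori \cite{Nor}; compare \cite{Hui15}. We are left with an orthogonal decomposition $\rbar=V_1\oplus\dots\oplus V_s$, and must show that $s=1$.

Suppose that $\lambda$ is not a congruence prime. At a Taylor--Wiles level $Q$, the localized cohomology of a Shimura variety for $\mathrm U(n-1,1)$ is then free of rank $n$ over the ring of diamond operators. So it is itself a deformation of a reduction of $r_{\pi,\lambda}$, with all possible ramification at $Q$. Ribet's lemma \cite{Rib} produces lattices with non-split reduction. Here the opposite happens: Poincar\'e duality makes the lattice self-dual, and so its reduction splits.

The entries $x$ linking different blocks therefore lie in the maximal ideal. They satisfy equations $A(y)x+\dots=0$, where $y$ denotes the diamond variables. The matrix $A(y)$ represents a tame pairing between a Selmer group and its dual, in the spirit of Mazur and Tate \cite{MT}. We use the Chebotarev theorem in a Heisenberg-type extension to choose $Q$ so that the entries of $A(y)$ are independent linear forms. The equations then force $x=0$. Thus $r_{\pi,\lambda}$ is a sum of lifts of the $V_i$, and \cite{BLGGT} excludes this if $s>1$.
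\medskip\\
\noindent\textbf{The structure of this paper.}
Section \ref{sec:prelim} contains definitions and background. Section \ref{sec:res} describes the residual image at primes not dividing $D(\pi)$. Section \ref{sec:family} constructs the self-dual deformation, and Section \ref{sec:tame} studies the tame pairing. The main theorems are proved in Section \ref{sec:big}.
\medskip\\
\noindent\textbf{Notations.}
\begin{itemize}
\item[--] $\Gamma_E$ is the absolute Galois group of a field $E$. For a finite place $v$, $q_v$ is the size of the residue field and $\Fr_v$ is a geometric Frobenius element. The cyclotomic character is $\epsilon$.
\item[--] We regard $\overline\QQ$ as a subfield of $\CC$. A \emph{prime $\lambda$ above $p$} is an embedding $\overline\QQ\hookrightarrow\overline{\QQ_p}$.
\item[--] $\cO$ is the ring of integers of a sufficiently large finite extension of $\QQ_p$, with uniformizer $\varpi$ and residue field $k$.
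\item[--] Automorphic Galois representations are semisimple, and are normalized so that the eigenvalues of $\Fr_v$ are the Satake parameters. A bar denotes the semisimplified reduction.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Some Automorphic Background}

We fix $\pi$ as in the introduction. For the existence of $r_{\pi,\lambda}$ and for local-global compatibility, including at $p$, see \cite[Theorem 2.1.1]{BLGGT}. The representation $r_{\pi,\lambda}$ is orthogonal by \cite{BC}. Hence so is $\rbar_{\pi,\lambda}$ when $p$ is odd.

Choose a CM field $F$, obtained from $K$ by a tower of cyclic extensions, with maximal totally real subfield $L$, such that:
\begin{enumerate}
\item $[L:\QQ]$ is even, and each prime ramified in $F$ splits in some imaginary quadratic subfield of $F$;
\item the base change of $\pi$ to $L$ is unramified at all finite places;
\item $F$ has an everywhere unramified Hecke character $\mu$ whose restriction to $\AA_L^\times$ is the quadratic character $\delta$ of $F/L$.
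\end{enumerate}
For (2) and (3), start with a suitable Hecke character of $\QQ(i)$ and remove all ramification using \cite[Lemma 4.1.2]{CHT}. For (1), adjoin further imaginary quadratic fields as in \cite[\S6.5]{ACC}. Let $\Pi$ be the base change of $\pi$ to $F$. A connected monodromy group rules out self-twists over every finite extension, so $\Pi$ is cuspidal. It is both self-dual and conjugate self-dual.

Let $\mathcal A$ be the set of everywhere unramified representations of $\GL_n(\AA_F)$ which are isobaric sums of conjugate self-dual discrete automorphic representations and have the infinitesimal character of $\Pi$. This set is finite. Its members have algebraic Satake parameters and associated Galois representations.

\begin{defi}
A prime $\lambda$ above $p$ is a \emph{congruence prime} if $\rbar_{\Pi',\lambda}\simeq\rbar_{\Pi,\lambda}$ for some $\Pi'\in\mathcal A\setminus\{\Pi\}$.
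\end{defi}

For each $\Pi'\in\mathcal A\setminus\{\Pi\}$, strong multiplicity one gives a place $v$ and a non-zero difference $d$ between corresponding coefficients of the Satake polynomials of $\Pi_v$ and $\Pi'_v$. Let $C(\pi)$ be the product, over all $\Pi'$, of $q_v$ times the numerator of the norm of $d$. Satake parameters at $v$ are units away from $q_v$. Therefore every congruence prime divides $C(\pi)$.

\subsection{Good Primes}

We will use the following theorem of Larsen and Pink \cite[Theorems 0.2 and 0.5]{LP}.

\begin{theo}\label{thm:LP}
\begin{enumerate}
\item There is an integer $J=J(n)$ such that every finite $\Gamma\subset\GL_n(\overline{\FF_p})$ has normal subgroups $\Gamma_3\subset\Gamma_2\subset\Gamma_1$ as follows: $[\Gamma:\Gamma_1]\leq J$; $\Gamma_1/\Gamma_2$ is a product of simple groups of Lie type in characteristic $p$; $\Gamma_2/\Gamma_3$ is abelian of order prime to $p$; and $\Gamma_3$ is a $p$-group.
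\item There is an algebraic representation of the split group $\SO_n$ over $\ZZ$ with the following property. If $p>3$ and a finite subgroup $\Gamma\subset\SO_n(\overline{\FF_p})$ has the same invariant subspaces in it as $\SO_n$, then $\Gamma$ contains a conjugate of $\Omega_n(\FF_q)$ for some power $q$ of $p$.
\end{enumerate}
\end{theo}

Let $h_L$ be the narrow class number of $L$, and put $\kappa=2h_L\,J!\,n!$. Write the Satake parameters at a place $v$ of $L$ as $\alpha_{-m},\dots,\alpha_m$, with $\alpha_{-a}=\alpha_a^{-1}$ and $\alpha_0=1$. Set
\[
\Theta_v=\prod_{b,c}\Big((q_v^{\,b}\,\alpha_1^{c_1}\cdots\alpha_m^{c_m})^{\kappa}-1\Big),
\]
where $b$ runs over the integers in $[-nw,nw]$ and $c$ over the non-zero vectors in $\{-2,\dots,2\}^m$.

Let $G$ be the monodromy group at a prime $\lambda$ as in the definition of primitivity. The image of $\Gamma_L$ under $(r_{\pi,\lambda},\epsilon)$ is Zariski dense in the connected group $G\times\mathbb G_m$. The formula for $\Theta_v$ defines a regular class function on this group, which is non-zero because $G$ has rank $m$. By the Chebotarev theorem, $\Theta_v\neq0$ for a density one set of $v$.

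We may therefore choose a finite set $\mathcal V$ of places with $\Theta_v\neq0$ which contains:
\begin{itemize}
\item[--] all places above some rational prime $\ell$ that splits completely in $F$;
\item[--] for each of the finitely many non-trivial extensions $L'/L$ of degree at most $n$ unramified at all finite places, a place that does not split completely in $L'$.
\end{itemize}
For each non-constant function $b:\Hom(L,\overline\QQ)\to\ZZ\cap[-nw,nw]$, Dirichlet's unit theorem gives a totally positive unit $u_b$ with
\[
\Theta_b=\prod_\tau\tau(u_b)^{b(\tau)}-1\neq0 .
\]
Let $D(\pi)$ be the product of the discriminant of $F$, the integers $q_v$ for $v\in\mathcal V$, and the numerators of the norms of these $\Theta_v$ and $\Theta_b$.

\begin{defi}
A prime $\lambda$ above $p$ is \emph{good} if $p\nmid D(\pi)$ and $p>\max(c(n),2nw+2)$. Here $c(n)\geq 2^nJ+2n+2$ is large enough, in terms of the representation of Theorem \ref{thm:LP}(2), for the last paragraph of the proof of Proposition \ref{prop:res}.
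\end{defi}

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:split}
A finite-dimensional self-dual representation whose Jordan--H\"older constituents are self-dual and pairwise non-isomorphic is semisimple.
\end{lemma}
\begin{proof}
By duality, a simple subrepresentation $U$ is also a quotient. It occurs only once, so the composite $U\to U$ is non-zero and $U$ is a direct summand. Its complement is again self-dual, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $V$ be a non-degenerate quadratic space over an algebraically closed field of characteristic $0$ or $p>3$, and let $T\subset\SO(V)$ be a maximal torus. Let $\mathfrak s\subset\so(V)$ be a Lie subalgebra which is the sum of some root spaces and a subspace of $\operatorname{Lie}T$. If $\mathfrak s$ acts irreducibly on $V$, then $\dim V\neq2$ and $\mathfrak s=\so(V)$.
\end{lemma}
\begin{proof}
If $\dim V=2$, then $\so(V)$ acts reducibly. Otherwise, the roots occurring in $\mathfrak s$ form a closed subset $\Psi$ of the root system $\Phi$. The root spaces for the $\alpha\in\Psi$ with $-\alpha\notin\Psi$ span an ideal of $\mathfrak s$ consisting of nilpotent matrices. Its common kernel is a non-zero submodule, so the ideal is zero. Thus $\Psi$ is closed and symmetric, and hence $\Psi=\Phi\cap\ZZ\Psi$.

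The sum of the weight spaces of $V$ belonging to one coset of $\ZZ\Psi$ is a submodule. So all differences of weights lie in $\ZZ\Psi$. Every root is such a difference. Hence $\Psi=\Phi$, and the root spaces generate $\so(V)$.
\end{proof}

Finally we fix notation for Selmer groups. Let $p$ be odd and unramified in $F$. Let $W$ be a $k[\Gamma_L]$-module unramified outside $p$, which is Fontaine--Laffaille at $p$ with weights in $[-2w,2w]$, where $4w\leq p-3$. We write $H^1_f(L,W)$ for the classes that are unramified outside $p$ and Fontaine--Laffaille at $p$. We write $H^1_{f,Q}(L,W)$ if the conditions at a set of places $Q$ are dropped, and $H^1_\perp(L,W^*(1))$ for the dual Selmer group of $H^1_f(L,W)$. We use the same notation over $F$.

At $v\mid p$, the dimension of the local condition exceeds $\dim H^0(L_v,W)$ by the total number of negative weights \cite[\S2.4.1]{CHT}. Suppose that $W$ is self-dual, that $0$ occurs $z$ times among its weights at each embedding, and that $W$ and $W(1)$ have no global invariants. The Greenberg--Wiles formula then reads
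\begin{equation}\label{eq:GW}
\dim H^1_f(L,W)-\dim H^1_\perp(L,W^*(1))=-\frac12\sum_{v\mid\infty}\big(z+\tr(c_v\mid W)\big),
\end{equation}
where $c_v$ is a complex conjugation at $v$.

\section{Residual Images at Good Primes}\label{sec:res}

From now on $\lambda$ is a good prime. Put $\rbar=\rbar_{\pi,\lambda}|_{\Gamma_L}$, acting on the quadratic space $V$ over $k$, and let $\fg=\so(V)$. Let $\Gamma$ be the image of $\rbar$, and let $\Gamma^+$ be the subgroup generated by its elements of order $p$.

\begin{prop}\label{prop:res}
The space $V$ is an orthogonal sum $V_1\oplus\dots\oplus V_s$ of absolutely irreducible representations of $\Gamma$, exactly one of which has odd dimension. Write
\[
\fg=\fh\oplus\bigoplus_{i<j}W_{ij},\qquad \fh=\bigoplus_i\so(V_i),\qquad W_{ij}=V_i\otimes V_j .
\]
\begin{enumerate}
\item The group $\Gamma^+$ is perfect, of index at most $2^nJ$. It contains an element $\gamma$ with distinct eigenvalues. The centralizer $\ft$ of $\gamma$ in $\fg$ is a Cartan subalgebra, contained in $\fh$.
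\item As $\Gamma^+$-modules, the $V_i$ are absolutely irreducible and pairwise non-isomorphic, and so are the $W_{ij}$. Every non-zero $\Gamma^+$-submodule of $\fh$ meets $\ft$ non-trivially.
\item $H^0(\Gamma^+,\fg)=H^1(\Gamma^+,\fg)=0$.
\item If $s=1$, then $\Gamma$ contains a conjugate of $\Omega_n(\FF_p)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sigma$ be an absolutely irreducible constituent of $\rbar$.

\emph{Step 1: $\sigma$ is not induced.} Suppose that $\sigma$ is induced from a non-trivial extension $L'/L$. An element that permutes the corresponding blocks non-trivially has two eigenvalues whose ratio has order $d$, for some $1<d\leq n$.

By Fontaine--Laffaille theory, the ratio of two characters of inertia at $v\mid p$ on $V$ has the form $\omega_f^{\sum_{i<f}a_ip^i}$. Here $\omega_f$ is a fundamental character of level $f$ and $|a_i|\leq2w$. Since $2wd<p-1$, such a character is trivial if its $d$-th power is. Wild inertia fixes the blocks because $p>n$, and we have just seen that a generator of tame inertia does too. So $L'/L$ is unramified at all finite places. Then some $\Fr_v$ with $v\in\mathcal V$ permutes the blocks non-trivially. This contradicts $\lambda\nmid\Theta_v$.

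\emph{Step 2: $\sigma$ is self-dual.} The character $\det\sigma$ is unramified outside $p$. On the units at $p$ it is the reduction of $u\mapsto\prod_\tau\tau(u)^{b(\tau)}$, with $|b(\tau)|\leq nw$. It is trivial on totally positive global units, so $b$ is constant by the choice of the $\Theta_b$. Thus $\det\sigma$ is $\overline\epsilon^{\,\pm b}$ times a character of order dividing $h_L$.

Fix $v\in\mathcal V$. The eigenvalues $\overline\alpha_a$ of $\rbar(\Fr_v)$ are distinct. Let $I$ be the set of indices of those occurring in $\sigma$. Then $(q_v^{\pm b}\prod_{a\in I}\overline\alpha_a)^\kappa=1$. As $\lambda\nmid\Theta_v$, this forces $I=-I$. So $\sigma$ and $\sigma^\vee$ are the same constituent of $\rbar$. This gives the orthogonal decomposition. The only constituent of odd dimension is the one with $0\in I$.

\emph{Step 3: the group $\Gamma^+$.} Apply Theorem \ref{thm:LP}(1). We have $\Gamma_3=1$ because $V$ is semisimple. By Step 1 and Clifford's theorem, normal subgroups of $\Gamma$ act isotypically on each $V_i$. So $\Gamma_2$ acts on $V_i$ by scalars, which must be $\pm1$. As $p>J$, we get $\Gamma_1=\Gamma^+\Gamma_2$ and the bound on the index. The abelianization of $\Gamma^+$ is both a $p$-group and a quotient of $\Gamma^+\cap\Gamma_2$, so it is trivial.

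The element $\gamma=\rbar(\Fr_v)^\kappa$ lies in $\Gamma^+$. Since $\lambda\nmid\Theta_v$, its eigenvalues on $V$ are distinct, and the roots of $\fg$ take distinct values different from $1$ on it. This proves (1). It also shows that the isotypic $\Gamma^+$-modules $V_i$ are absolutely irreducible, and that there are no isomorphisms among the $V_i$ or among the $W_{ij}$.

\emph{Step 4: logarithms.} Let $\fh_0\subset\fh$ be the span of the elements $\log u$, for $u\in\Gamma$ of order $p$. As $p>2n$, a subspace of $V$ or of $V\otimes V$ is stable under $\Gamma^+$ exactly when it is stable under $\fh_0$. In particular $\fh_0$ is a Lie algebra acting absolutely irreducibly on each $V_i$. It is stable under $\gamma$, so it is the sum of some root spaces and a subspace of $\ft$. Lemma \ref{lem:roots}, applied to its projections, shows that it contains every root space of $\fh$ and that no $V_i$ has dimension $2$. Hence $\fh_0=\fh$, and $\fh$ is semisimple.

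It follows that the $W_{ij}$ are absolutely irreducible and that $\fg^{\Gamma^+}=0$. A submodule of $\fh$ is a $\gamma$-stable ideal. If it contains a root vector, it contains the corresponding coroot. This proves (2).

By Guralnick's theorem \cite[Theorem A]{Gur}, a faithful representation of dimension at most $p-2$ of a finite group without non-trivial normal $p$-subgroups is semisimple. Apply this to self-extensions of $V$ as a $\Gamma^+$-module. We get $H^1(\Gamma^+,\operatorname{End}V)=0$, which completes (3).

Finally let $s=1$, so that $\fh_0=\fg$, and consider the representation of Theorem \ref{thm:LP}(2). If $p$ is large compared with its weights, then unipotent elements act on it by the truncated exponentials of their logarithms. Every $\Gamma$-stable subspace is then stable under $\fg$, hence under the root subgroups, hence under $\SO_n$. This proves (4).
\end{proof}

Since $\Gamma^+$ is perfect, it lies in the image of $\Gamma_{F(\mu_{p^\infty})}$. Fix $\widetilde\gamma\in\Gamma_{F(\mu_{p^\infty})}$ with $\rbar(\widetilde\gamma)=\gamma$.

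\begin{defi}
A \emph{Taylor--Wiles set of level $N\geq1$} is a finite set $Q$ of places $v\nmid p\ell$ of $L$, unramified and of degree one over $\QQ$, such that $v$ splits in $F(\mu_{p^N})$ and $\rbar(\Fr_v)=\gamma$ for a chosen decomposition group.
\end{defi}

The decomposition group determines a place $\widetilde v$ of $F$ above $v$. Let $\Delta_v$ be the maximal $p$-quotient of the multiplicative group of the residue field, and put $\Delta_Q=\prod_{v\in Q}\Delta_v^m$. For $v\in Q$, the modules $W_{ij}$ have no local cohomology, and
\begin{equation}\label{eq:local}
H^1(L_v,\fh)/H^1_{\mathrm{ur}}(L_v,\fh)=\Hom(\Delta_v,\ft),\qquad H^1_{\mathrm{ur}}(L_v,\fh^*(1))\simeq\ft^* .
\end{equation}
The second isomorphism is evaluation at $\Fr_v$ followed by restriction to $\ft$.

\section{A Self-dual Deformation}\label{sec:family}

\subsection{Unitary Shimura Varieties}

Let $U/L$ be the unitary group of an $n$-dimensional hermitian space over $F$, of signature $(n-1,1)$ at one real place and definite at the others. It is unramified at all finite places. Its Shimura varieties $Y$ are projective of dimension $2m$ over $F$. The weight of $\Pi$ defines an algebraic representation of $U$, and hence an $\cO$-local system $\mathcal L$ on $Y$. This local system is self-dual, because $\Pi$ is self-dual and the weight lies in the lowest $p$-alcove.

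We use levels that are hyperspecial outside $Q$. To make them neat, we pass to the principal congruence subgroup at a large auxiliary prime and then take invariants. We choose this prime to split completely in $F$ and to be a primitive root modulo $p$, so that the index is prime to $p$. We suppress it from the notation. Let $\fm$ be the maximal ideal attached to $\rbar|_{\Gamma_F}$ in the spherical Hecke algebra at the split places.

We need the following known results.

\begin{theo}\label{thm:Sh}
\begin{enumerate}
\item $H^i(Y_{\overline F},\mathcal L/\varpi)_\fm=0$ for $i\neq2m$.
\item An automorphic representation $\pi'$ contributing to $H^{2m}(Y_{\overline F},\mathcal L)_\fm$ has a base change $\Pi'$ to $\GL_n(\AA_F)$. It is an isobaric sum of conjugate self-dual discrete representations with the infinitesimal character of $\Pi$. It is compatible with $\pi'$ at all finite places, and determines $\pi'_f$.
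\item The representation $\Pi$ arises in this way at hyperspecial level. Whenever $\Pi'$ is cuspidal, the multiplicity space of $\pi'_f$ in the cohomology $H^{2m}(Y_{\overline F},\mathcal L\otimes\overline{\QQ_p})(m)$ has dimension $n$. Its semisimplification is $r_{\Pi',\lambda}$ or its dual, according to the sign conventions.
\end{enumerate}
\end{theo}

Part (1) is the theorem of Caraiani and Scholze \cite[Theorem 1.1]{CS}; see \cite[Appendix D]{LTXZZ} for the group $U$. Its hypothesis holds because no ratio of two Frobenius eigenvalues of $\rbar$ above $\ell$ is $1$ or $\ell$. One passes from constant coefficients to $\mathcal L$ by the Hochschild--Serre spectral sequence and duality. For (2), see \cite[Corollaire 5.3]{Lab} and \cite{Shi14}. In (3), existence and multiplicity one are \cite[Th\'eor\`emes 5.4, 5.9]{Lab}, and the Galois action is \cite[\S6.2]{Shi11}.

Some of these references treat the unitary similitude group. As $n$ is odd, that group is the product of $U$ and its center, on both rational and adelic points. Their statements therefore pass to $U$ after fixing a central character.

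\subsection{The Deformation}

For the rest of this section, and in Section \ref{sec:tame}, \emph{we assume that $\lambda$ is not a congruence prime}.

Let $Q$ be a Taylor--Wiles set. For $v\in Q$, identify $U(L_v)$ with $\GL_n(F_{\widetilde v})$. Let $I_v$ be the kernel of the natural map from the Iwahori subgroup onto $\Delta_v^n$, and let $Y_Q$ have level $I_v$ at each $v\in Q$. The Hecke operators $T_t=[I_vtI_v]$, for dominant diagonal $t$, are invertible and extend to an action of the diagonal torus.

Order the eigenvalues of $\gamma$ as $\gamma_{-m},\dots,\gamma_m$, with $\gamma_{-a}=\gamma_a^{-1}$. Let $H_Q$ be the localization of $H^{2m}(Y_{Q,\overline F},\mathcal L)(m)$ at $\fm$ and at the residual characters of these tori given by this ordering.

By Theorem \ref{thm:Sh}(1), the localized cohomology complex is perfect over $\cO[\prod_v\Delta_v^n]$, with residual cohomology in a single degree. So $H_Q$ is free over this ring. Its coinvariants are isomorphic to $H_\emptyset$, because $q_v\equiv1\bmod p$ and the $\gamma_a$ are distinct. These are the standard facts of the Taylor--Wiles method; see \cite[\S6.5]{ACC}. The isomorphism is given by Hecke correspondences, so it is $\Gamma_F$-equivariant. Since $\lambda$ is not a congruence prime, only $\Pi$ contributes to $H_\emptyset$. Hence $H_Q$ is \emph{free of rank $n$}.

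\begin{lemma}\label{lem:cusp}
Every $\Pi'$ contributing to $H_Q$ is cuspidal.
\end{lemma}
\begin{proof}
Write $\Pi'=\boxplus_a\Pi_a$, with $\Pi_a$ discrete of rank $n_a$. Each $\Pi_a$ is cuspidal, as no ratio of Satake parameters above $\ell$ equals $\ell$. The representation $\Pi_a\otimes\mu^{n-n_a}$ is regular algebraic, conjugate self-dual, and unramified outside $Q$. By \cite{Lab}, it descends to a definite unitary group that is quasi-split at all finite places. Such a group exists because $[L:\QQ]$ is even.

At $v\in Q$ this descent has vectors fixed by the analogue of $I_v$, and its residual Frobenius eigenvalues are distinct. The freeness and coinvariants statements above also hold for the definite group. They give a form of level one with the same weight and the same residual representation.

Take the base changes of these forms, undo the twists, and form the isobaric sum. The result is a member of $\mathcal A$ congruent to $\Pi$, so it equals $\Pi$. As $\Pi$ is cuspidal, there was only one summand.
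\end{proof}

\begin{prop}\label{prop:family}
For each Taylor--Wiles set $Q$ there is a lift
\[
\rho_Q:\Gamma_F\to\mathrm O_n(\cO[\Delta_Q])
\]
of the semisimple representation $\rbar|_{\Gamma_F}$ with the following properties.
\begin{enumerate}
\item It is unramified outside $p$ and $Q$, and Fontaine--Laffaille at $p$.
\item Its trace is invariant under conjugation by $\Gamma_L$.
\item For $v\in Q$ and $1\leq a\leq m$, inertia at $\widetilde v$ acts on the line lifting the $\gamma_a$-eigenspace through a surjection onto the $a$-th factor of $\Delta_v^m$.
\item Modulo the augmentation ideal it is isomorphic to $H_\emptyset$, which is a lattice in $r_{\Pi,\lambda}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w_0$ be the longest permutation matrix, and put $\iota(t)=w_0t^{-1}w_0$. Under the Poincar\'e pairing $\langle\ ,\ \rangle$, the adjoint of $T_t$ is $T_{t^{-1}}$. By the braid relations, there is an invertible element $\omega=\prod_v[I_vw_0I_v]^{\pm1}$ with $T_{t^{-1}}\omega=\omega T_{\iota(t)}$ for all dominant $t$. So the pairing $[x,y]=\langle x,\omega y\rangle$ satisfies
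\[
[T_tx,y]=[x,T_{\iota(t)}y].
\]
The ideal $\fm$ is self-dual, and our residual torus characters are fixed by $\iota$. Hence $[\ ,\ ]$ restricts to a perfect $\Gamma_F$-invariant pairing on $H_Q$.

The group of $\iota$-coinvariants of $\prod_v\Delta_v^n$ is $\Delta_Q$. Let $M$ be the corresponding quotient of $H_Q$, which is free of rank $n$ over $\cO[\Delta_Q]$. The formula $(x,y)\mapsto\sum_d[dx,y]\,d^{-1}$, summed over $d\in\prod_v\Delta_v^n$, induces a perfect invariant $\cO[\Delta_Q]$-bilinear pairing on $M$.

The residual representation of $M$ is thus self-dual, with constituents $V_i$. It is semisimple by Lemma \ref{lem:split}. By Schur's lemma, the residual pairing is a non-zero multiple of the given symmetric form on each $V_i$. So the pairing on $M$ remains perfect when we symmetrize it. We enlarge $\cO$ by an unramified quadratic extension, which can be done once for all $Q$, and rescale the blocks. This gives the orthogonal lift $\rho_Q$.

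Let $\chi:\Delta_Q\to\overline{\QQ_p}^\times$ be a character. By Lemma \ref{lem:cusp} and Theorem \ref{thm:Sh}(3), exactly one $\Pi'$ contributes to the $n$-dimensional space $M\otimes_\chi\overline{\QQ_p}$. This space is self-dual, so its semisimplification is $r_{\Pi',\lambda}$. Each of its constituents is determined by its reduction and is therefore self-dual. By Lemma \ref{lem:split},
\[
M\otimes_\chi\overline{\QQ_p}\simeq r_{\Pi',\lambda}.
\]
This representation is both self-dual and conjugate self-dual, so its trace is $\Gamma_L$-invariant. Since $M$ embeds in the product of these specializations, (2) follows. Statements (1) and (3) follow in the same way from local-global compatibility, and (4) is the case $\chi=1$.
\end{proof}

\begin{cor}\label{cor:diag}
\begin{enumerate}
\item $H^1_f(L,\fh)=0$, and every complex conjugation has trace zero on every $W_{ij}$.
\item For $y\in\Hom(\Delta_Q,k)$, let $\xi(y)$ be the $\fh$-component of the class of the corresponding specialization of $\rho_Q$ to $k[\varepsilon]/(\varepsilon^2)$. Then $y\mapsto\xi(y)$ is an isomorphism onto $H^1_{f,Q}(L,\fh)\subset H^1_{f,Q}(F,\fh)$.
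\end{enumerate}
\end{cor}
\begin{proof}
The trace of a first order deformation is the sum of the traces of its diagonal blocks. These blocks are deformations of the $V_i$. The $V_i$ are absolutely irreducible and pairwise non-isomorphic, so the total trace determines the blocks \cite[Proposition 1.5.1]{BC09}. By Proposition \ref{prop:family}(2), $\xi(y)$ is invariant under $\Gal(F/L)$. Hence it lies in $H^1_{f,Q}(L,\fh)$. By Proposition \ref{prop:family}(3), the composite
\[
\Hom(\Delta_Q,k)\xrightarrow{\ \xi\ }H^1_{f,Q}(L,\fh)\longrightarrow\bigoplus_{v\in Q}\Hom(\Delta_v,\ft)
\]
is an isomorphism. By global reciprocity and \eqref{eq:local}, every class $\phi\in H^1_\perp(L,\fh^*(1))$ is therefore locally trivial at every Taylor--Wiles place.

We claim that $\phi=0$. Let $L_1$ be the compositum of $F(\mu_p)$ and the field cut out by $\rbar$. The group $\Gal(L_1/L)$ has $\Gamma^+$ as a normal subgroup of index prime to $p$. If $\phi\neq0$, then $\phi|_{\Gamma_{L_1}}\neq0$ by Proposition \ref{prop:res}(3). Its values span a non-zero submodule of $\fh^*\simeq\fh$. By Proposition \ref{prop:res}(2), there is $g\in\Gamma_{L_1}$ with $\phi(g)|_\ft\neq0$. Since $\phi(g\widetilde\gamma)=\phi(g)+\phi(\widetilde\gamma)$, one of $\phi(g\widetilde\gamma)$ and $\phi(\widetilde\gamma)$ is non-zero on $\ft$. The Chebotarev theorem gives a Taylor--Wiles place at which $\phi$ is non-trivial. This is a contradiction.

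So the left side of \eqref{eq:GW} is non-negative for $W=\fh$. Let $n_i=\dim V_i$, and let $\tau_i$ be the trace of $c_v$ on $V_i$. At each embedding, the weights of the $V_i$ form disjoint sets that are symmetric about $0$. For $\so(V_i)$ we therefore have
\[
z+\tr(c_v)=\lfloor n_i/2\rfloor+(\tau_i^2-n_i)/2 .
\]
As $\tau_i\equiv n_i\bmod2$, this is non-negative, and it vanishes only if $|\tau_i|\leq1$. Thus both sides of \eqref{eq:GW} vanish. We get $H^1_f(L,\fh)=0$, and $\tau_i=0$ whenever $n_i$ is even. Only one $n_i$ is odd, so (1) follows. The second arrow in the displayed composite is now injective, which gives (2).
\end{proof}

\section{The Tame Pairing}\label{sec:tame}

Let $\mathcal E$ be the set of triples $e=(i,j,\pm)$ with $i<j$. Put $W_e=W_{ij}$ for the sign $+$, and $W_e=W_{ij}\otimes\delta$ for the sign $-$. These $\Gamma_L$-modules are absolutely irreducible and pairwise non-isomorphic. Set
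\[
X_e=H^1_f(L,W_e),\qquad X'_e=H^1_\perp(L,W_e^*(1)).
\]
By \eqref{eq:GW} and Corollary \ref{cor:diag}(1), the two spaces have the same dimension $h_e$. Neither changes if we alter the local conditions at a Taylor--Wiles set.

Let $Q$ be a Taylor--Wiles set and $\xi\in H^1_{f,Q}(L,\fh)$. The action of $\fh$ on $W_e$ gives a self-extension of $W_e$ which is Fontaine--Laffaille at $p$. Combine its connecting map for Selmer complexes with Poitou--Tate duality (see \cite{Nek}). We obtain a bilinear form $B_e(\xi)$ on $X_e\times X'_e$, which is linear in $\xi$.

Here is the formula, up to an irrelevant sign. Represent the classes by cocycles $\xi,x,x'$ on the Galois group with ramification restricted to $p$ and $Q$. For $v\mid p$ and $v\in Q$, choose a local cochain $c_v$ with $dc_v=\xi\cup x$. For $v\mid p$, require that the resulting lift $x-\varepsilon c_v$ of $x$ is Fontaine--Laffaille. Choose a global $2$-cochain $\eta$ with values in $k(1)$ such that $d\eta=\xi\cup x\cup x'$. Then
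\begin{equation}\label{eq:B}
B_e(\xi)(x,x')=\sum_{v\mid p\text{ or }v\in Q}\operatorname{inv}_v(c_v\cup x'-\eta).
\end{equation}

\begin{prop}\label{prop:generic}
For every $N$, there is a Taylor--Wiles set $Q$ of level $N$ such that
\[
(B_e)_e:H^1_{f,Q}(L,\fh)\longrightarrow\bigoplus_{e\in\mathcal E}(X_e\otimes X'_e)^*
\]
is surjective.
\end{prop}
\begin{proof}
Fix bases $(x_a)$ of $\bigoplus X_e$ and $(x'_b)$ of $\bigoplus X'_e$ compatible with these decompositions, and fix cocycles representing them. Let
\[
\theta=\sum_{a,b}\theta_{ab}\,x_a\otimes x'_b\in\bigoplus_eX_e\otimes X'_e
\]
be non-zero. We must arrange that $B(\xi)(\theta)\neq0$ for some $\xi$. There are finitely many $\theta$, and enlarging $Q$ does not change the value at a given $\xi$. So it suffices to treat one $\theta$.

\emph{Step 1: a formula.} The action of $\fh$ on $W_e$ gives a pairing $W_e\times W_e^*(1)\to\fh^*(1)$. Use it to form the $2$-cocycle
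\[
\zeta=\sum_{a,b}\theta_{ab}\,x_a\cup x'_b .
\]
For $v\mid p$, an element of $H^0(L_v,\fh)$ acts on $W_e$ by an endomorphism that preserves the local condition. It therefore pairs to zero with $\zeta$. So $\zeta$ is locally trivial at $p$, by local duality. The group of such classes in $H^2$ of the Galois group unramified outside $p$ is dual to a subgroup of $H^1_f(L,\fh)=0$. Hence $\zeta=d\beta$, for a $1$-cochain $\beta$ unramified outside $p$.

Let $\xi\in H^1_{f,Q}(L,\fh)$ be locally trivial at $p$, say $\xi=d\nu_v$ at each $v\mid p$. In the sum of the formulas \eqref{eq:B} weighted by $\theta$, we may take $\eta=-\xi\cup\beta$. At $v\mid p$, we may take $c_v=\nu_v\cup x_a$. The term at $v$ is then the invariant of
\[
\nu_v\cup d\beta+d\nu_v\cup\beta=d(\nu_v\cup\beta),
\]
which is zero. At $v\in Q$, write $x_a=du_{a,v}$, where $u_{a,v}=(\gamma-1)^{-1}x_a(\Fr_v)$, and take $c_v=-\xi\cup u_{a,v}$. We obtain
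\begin{equation}\label{eq:Bformula}
B(\xi)(\theta)=\sum_{v\in Q}\operatorname{inv}_v(\xi\cup\beta_v),\qquad
\beta_v=\beta-\sum_{a,b}\theta_{ab}\,u_{a,v}\cup x'_b .
\end{equation}
Here $\beta_v$ is an unramified local $1$-cocycle with values in $\fh^*(1)$.

Suppose that \eqref{eq:Bformula} vanishes for all $\xi$ that are locally trivial at $p$. By Poitou--Tate duality, there is a class $\phi\in H^1(L,\fh^*(1))$, unramified outside $p$ and $Q$, whose restriction to each $v\in Q$ is $\beta_v$. It is then unramified outside $p$, so it belongs to a finite set independent of $Q$. It is therefore enough to find, for each $\phi$ in this set, one Taylor--Wiles place of level $N$ with $\beta_v\neq\phi_v$.

\emph{Step 2: independence.} Let $L_1$ be as in the proof of Corollary \ref{cor:diag}. On $\Gamma_{L_1}$, the cocycles $x_a$, $x'_b$ and $\phi$ are homomorphisms. Restriction to $\Gamma_{L_1}$ is injective on $X_e$ and $X'_e$, by Proposition \ref{prop:res}(3). The $W_e$ are absolutely irreducible and pairwise non-isomorphic. So the vectors $(x_a(g))_a$, for $g\in\Gamma_{L_1}$, span $\bigoplus_eW_e^{h_e}$ over $k$. Likewise the vectors $(x'_b(g))_b$ span $\bigoplus_eW_e^*(1)^{h_e}$.

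We have $[F(\mu_p):F]=p-1>[\Gamma:\Gamma^+]$, and $\Gamma^+$ is perfect. So there is $g_0\in\Gamma_F$ with $\rbar(g_0)=1$ and $\overline\epsilon(g_0)\neq1$. Conjugation by $g_0$ acts semisimply on $\Gamma_{L_1}^{\mathrm{ab}}/p$. The $x_a$ factor through its eigenspace for $1$, and the $x'_b$ through its eigenspace for $\overline\epsilon(g_0)$. Therefore the first spanning statement remains true if we use only elements $g$ killed by all the $x'_b$. The second remains true if we use only elements $g'$ killed by all the $x_a$.

The pairing $W_e\times W_e^*(1)\to\ft^*$ is non-zero: it sends a root vector and its dual vector to the corresponding root. Since $\theta\neq0$, bilinearity now gives elements $g,g'$ as above with
\[
\zeta(g,g')|_\ft\neq0 .
\]
Also $\zeta(g',g)=0$.

\emph{Step 3: a commutator.} Let $\sigma=gg'g^{-1}g'^{-1}$. This element fixes $L_1(\mu_{p^\infty})$, and it is killed by $\phi$ and by all $x_a$ and $x'_b$. We have
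\[
\beta(g_1g_2)=\beta(g_1)+g_1\beta(g_2)-\zeta(g_1,g_2).
\]
So $\beta(\sigma g_2)=\beta(\sigma)+\beta(g_2)$ for all $g_2$. Taking $g_2=g'g$ gives $\beta(\sigma)=-\zeta(g,g')$.

Consider the expression for $(\beta_v-\phi)(\Fr_v)|_\ft$ given by \eqref{eq:Bformula}. If we replace $\Fr_v=\widetilde\gamma$ by $\Fr_v=\sigma\widetilde\gamma$, it changes by $\beta(\sigma)|_\ft\neq0$. So it is non-zero for one of these two elements. All our cochains factor through a finite Galois extension of $L$ containing $L_1(\mu_{p^N})$. The Chebotarev theorem in this extension, together with \eqref{eq:local}, gives the required place.
\end{proof}

\section{Big Image Results}\label{sec:big}

\subsection{Splitting the Lattice}

\begin{prop}\label{prop:splits}
Let $\lambda$ be a good prime which is not a congruence prime. Then $H_\emptyset$ is a direct sum of lifts of $V_1,\dots,V_s$.
\end{prop}
\begin{proof}
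Suppose not. Such a decomposition of $H_\emptyset/\varpi^d$ is unique if it exists. So there is a largest $d_0\geq1$ for which $H_\emptyset/\varpi^{d_0}$ has one. Choose $Q$ of level $N=d_0+1$ as in Proposition \ref{prop:generic}. Let $S=\cO[[y_1,\dots,y_{m|Q|}]]$, with maximal ideal $\fn$. Sending generators of $\Delta_Q$ to the elements $1+y_i$ defines a surjection $\cO[\Delta_Q]\to S/\fn^{d_0+2}$.

\emph{Step 1: the equations.} Since $H^0(F,\fg)=0$, there is a universal ring $R$ for the $\mathrm O_n$-valued deformations of $\rbar|_{\Gamma_F}$ that are unramified outside $p$ and $Q$ and Fontaine--Laffaille at $p$. The local lifting conditions at $p$ are formally smooth. Indeed, they are the fixed loci of an involution on the corresponding conditions for $\GL_n$, which are smooth by \cite[\S2.4.1]{CHT}.

The group $Z=\{\pm1\}^s$ centralizes $\rbar$ and so acts on $R$. It acts trivially on $\fh$, and on $W_{ij}$ by the character $z_iz_j$. Choose a $Z$-equivariant minimal presentation
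\[
R=P/I,\qquad P=\cO[[t,x]].
\]
The variables $t$ are coordinates on $H^1_{f,Q}(F,\fh)$. The variables $x=(x_e)$ are coordinates on
\[
\bigoplus_{i<j}H^1_f(F,W_{ij})=\bigoplus_{e\in\mathcal E}X_e .
\]

The obstruction to lifting the universal deformation to $P/\fm_PI$ is $Z$-invariant. It lies in the tensor product of $I/\fm_PI$ with $H^2$ of the Selmer complex of $\fg$, as in \cite[\S2.2]{CHT}. Pair its $W_{ij}$-component with a class $x'\in H^1_\perp(F,W_{ij}^*(1))$. We obtain an element of $I/\fm_PI$, which we lift to a relation $f_{x'}\in I$ on which $Z$ acts by $z_iz_j$.

Every monomial of $f_{x'}$ contains a variable $x$. If it contains exactly one, this variable belongs to the pair $\{i,j\}$. Its coefficient then lies in $(\varpi,t)$, by minimality. If it contains exactly two, they belong to pairs $\{i,l\}$ and $\{l,j\}$ with $l\neq i,j$.

We now identify the part of $f_{x'}\bmod\varpi$ that is bilinear in $t$ and $x$. By functoriality, its value at $(\xi,x)$ is the pairing of $x'$ with the obstruction to lifting $(1+\varepsilon_1\xi+\varepsilon_2x)\rbar$ to $k[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$. Up to sign, this is \eqref{eq:B} formed over $F$. That trilinear form is invariant under $\Gal(F/L)$. So if $\xi$ comes from $L$, it vanishes when $x$ and $x'$ have opposite signs, and it equals $2B_e(\xi)$ on $X_e\times X'_e$.

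\emph{Step 2: leading terms.} The lift $\rho_Q$ gives a local homomorphism
\[
\varphi:R\to S/\fn^{d_0+2}.
\]
Modulo the ideal generated by the $\varphi(x)$, the deformation is fixed by $Z$. Each element of $Z$ then lifts to an automorphism of it. The generalized eigenspaces of these automorphisms split it into lifts of the $V_i$. By Proposition \ref{prop:family}(4), some $\varphi(x)$ therefore lies outside $\fn^{d_0+1}$. Let $d$ be the least $\fn$-adic order of the $\varphi(x)$, so that $1\leq d\leq d_0$.

Regard $\operatorname{gr}_\fn S$ as the ring of polynomials on $\mathcal T=(\fn/\fn^2)^*\otimes_k\overline k$, and extend all scalars to $\overline k$. The terms of degree $d$ in $\varphi(x_e)$ form a polynomial map $\mathbf x_e:\mathcal T\to X_e$. The map $\mathbf x=(\mathbf x_e)_e$ is non-zero.

The terms of degree $d+1$ in the equations $\varphi(f_{x'})=0$, for $x'\in X'_e$, give
\begin{align}
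A_e(u)\,\mathbf x_e(u)&=0&&\text{if }d\geq2,\label{eq:high}\\
A_e(u)\,\mathbf x_e(u)+\mathbf q_e(\mathbf x(u))&=0&&\text{if }d=1.\label{eq:low}
\end{align}
Here $A_e:\mathcal T\to\Hom(X_e,(X'_e)^*)$ is linear, and $\mathbf q_e$ is a quadratic map that does not involve the coordinates on $X_e$.

Let us explain why no term links the two signs. Choose the presentation to be equivariant also for $\Gal(F/L)$, which commutes with $Z$, and choose $f_{x'}$ to be an eigenvector. A linking term linear in $x$ then has a coefficient whose linear part involves only the anti-invariant variables $t$. Modulo $\fn^2$, the values $\varphi(t)$ classify the deformation formed by the diagonal blocks of $\rho_Q$. That deformation has the same trace as $\rho_Q$ modulo $\fn^2$, so it is $\Gal(F/L)$-invariant, as in the proof of Corollary \ref{cor:diag}. Hence $\varphi$ sends the anti-invariant variables into $\fn^2$.

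On the hyperplane $\varpi=0$ of $\mathcal T$, we have $A_e(y)=\pm2B_e(\xi(y))$. By Corollary \ref{cor:diag}(2) and Proposition \ref{prop:generic}, the map
\begin{equation}\label{eq:onto}
(A_e)_e:\mathcal T\longrightarrow\bigoplus_e\Hom(X_e,(X'_e)^*)
\end{equation}
is surjective.

\emph{Step 3: the case $d\geq2$.} Each $A_e(u)$ is a square matrix. Its determinant is a non-zero polynomial in $u$, by \eqref{eq:onto}. So \eqref{eq:high} gives $\mathbf x=0$, a contradiction.

\emph{Step 4: the case $d=1$.} Now $\mathbf x$ is linear. Let $X^\circ$ be its image, and let $X^\circ_e$ be the projection of $X^\circ$ to $X_e$. Take $u\in\ker\mathbf x$ and $u'\in\mathcal T$, and subtract \eqref{eq:low} at $u'$ from \eqref{eq:low} at $u+u'$. This gives $A_e(u)\mathbf x_e(u')=0$. So the surjection
\[
\mathcal T\longrightarrow\bigoplus_e\Hom(X^\circ_e,(X'_e)^*)
\]
induced by \eqref{eq:onto} factors through $X^\circ$. Hence
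\[
\sum_eh_e\dim X^\circ_e\ \leq\ \dim X^\circ\ \leq\ \sum_e\dim X^\circ_e .
\]
It follows that $X^\circ=\bigoplus_eX^\circ_e$, and that $h_e=1$ whenever $X^\circ_e\neq0$. In other words, the non-zero $\mathbf x_e$ are linearly independent linear forms.

Fix $e$ with $\mathbf x_e\neq0$. Then $A_e\mathbf x_e$ is a non-zero polynomial divisible by $\mathbf x_e$. By \eqref{eq:low}, it is a polynomial in the other non-zero forms $\mathbf x_{e'}$. This contradicts their independence.
\end{proof}

\subsection{Application to Automorphic Galois Representations}

\begin{theo}\label{thm:main}
Let $\lambda$ be a good prime which is not a congruence prime. Then the image of $\rbar_{\pi,\lambda}$ contains a conjugate of $\Omega_n(\FF_p)$.
\end{theo}
\begin{proof}
By Proposition \ref{prop:splits}, we have $r_{\Pi,\lambda}=r_1\oplus\dots\oplus r_s$, where $r_i$ lifts $V_i$. The $r_i$ are pairwise non-isomorphic. Each is conjugate self-dual, because it is determined among the constituents by its reduction. Each is totally odd by \cite{BC}. Each has distinct Hodge--Tate weights and is Fontaine--Laffaille, hence potentially diagonalizable, at $p$. Finally, $V_i|_{\Gamma_{F(\mu_p)}}$ is irreducible and $p\geq2(n+1)$.

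These are the hypotheses of \cite[Theorem 4.5.1]{BLGGT}. So the $r_i$ become cuspidal automorphic over a common Galois CM extension of $F$. As in the proof of \cite[Theorem 5.5.2]{BLGGT}, Brauer induction and Rankin--Selberg theory then show that the partial $L$-function of $r_{\Pi,\lambda}\otimes r_{\Pi,\lambda}^\vee$ has a pole of order $s$ at $1$. This is the partial $L$-function of $\Pi\times\Pi^\vee$. Its pole is simple, because $\Pi$ is cuspidal. Thus $s=1$, and Proposition \ref{prop:res}(4) applies.
\end{proof}

This is Theorem A. Finally, we deduce Theorem B.

\begin{cor}\label{cor:main}
Let $\lambda$ lie above a prime $p>\max(c(n),2nw+2)$ with $p\nmid C(\pi)D(\pi)$. Then the residual image of $r_{\pi,\lambda}$ contains a conjugate of $\Omega_n(\FF_p)$. Moreover, $r_{\pi,\lambda}$ is irreducible and has Zariski dense image in $\SO_n$.
\end{cor}
\begin{proof}
Such a $\lambda$ is good and is not a congruence prime. Theorem \ref{thm:main} gives the first statement, and hence irreducibility. By Serre's theorems, the component group and the rank of the monodromy group do not depend on $\lambda$; see \cite{Hui}. So the monodromy group is a connected subgroup of $\SO_n$ which contains a maximal torus and acts irreducibly. By Lemma \ref{lem:roots}, it equals $\SO_n$.
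\end{proof}

\end{document}
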